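# Area contraction and conserved measures on the effective phase space of Horndeski cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edwards [1] showed that flat Horndeski cosmology has a two-dimensional effective phase space, on a chosen branch of the Friedmann equation, and left open whether it carries a conserved measure. This paper shows that the absence of ghost and gradient instabilities settles both the global structure and the measure. The branches join into a smooth surface on which a trajectory changes branch at most once. On one branch an explicit area form contracts strictly, even while the universe shrinks or bounces. It follows that a simply connected stable region contains no cycle and that a conserved measure always exists. All such measures are found. One with a smooth positive density exists near a compact set of that branch exactly when the set contains no complete trajectory. In the basin of a massive vacuum exactly one is isotropic at late times. The existence results extend to several fields, and examples show that the hypotheses excluding cycles are needed.

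## 1 Introduction

Remmen and Carroll [2] showed that the $\phi$–$\dot\phi$ plane is an effective phase space for a canonical scalar field in a flat universe, and asked whether it carries a conserved measure. They treated the quadratic potential, and the measure has since been used to count e-folds [3, 4]. Edwards [1] extended the effective phase space to the Horndeski action. That construction divides by a Jacobian and selects one root of the Friedmann equation, and it leaves the measure to be studied model by model.

Several parts of this problem have been studied separately. The removal of the scale factor is now understood as a contact reduction [5, 6]. Corichi and Sloan [7] traced the ambiguity of the measure on flat universes to the normalisation of the scale factor. The passage between roots of the Friedmann equation was examined for kinetic braiding in [8], and Ageeva and Sharofeev [9] gave a branch-by-branch reduction for $G_4=G_4(\phi)$, $G_5=0$. Easson and Vikman [10] used Dulac's criterion to exclude limit cycles in expanding k-essence with a smooth Hamiltonian, and expected the same for expanding Horndeski universes. Finally, the no-go theorems for non-singular cosmologies [11, 12] rest on a quantity that is monotonic along stable solutions.

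The purpose of this paper is to obtain a global description for all stable Horndeski theories and to solve the measure problem posed in [1]. The new step is to combine the monotonic quantity of [11, 12] with Liouville's theorem. This turns gradient stability into strict contraction of area, whatever the sign of the Hubble rate. Section 2 sets out the definitions. Section 3 constructs the phase space, proves the contraction and excludes cycles. Section 4 deals with existence, regularity and uniqueness of conserved measures, and section 5 gives examples.

## 2 Preliminaries

### 2.1 Effective Phase Spaces and Conserved Measures

A map from the Hamiltonian constraint surface onto another manifold is *vector field invariant* if it sends the evolution vector to a well-defined vector field $Y$. The target is then an *effective phase space* [2]. The local flow of $Y$ is written $\Phi_t$. A *trajectory* is a maximal solution inside the open set under discussion, and it is *complete* if it exists for all time.

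A *conserved measure* $\mu$ has a density with respect to area that is positive and finite almost everywhere, and satisfies $\mu(\Phi_tB)=\mu(B)$ whenever $\Phi_t$ is defined on the Borel set $B$.

### 2.2 The Horndeski Action and its Stability

In the conventions of [13], with $X=-\frac12(\partial\phi)^2$ and smooth functions $P,G_i$ of $(\phi,X)$, the Horndeski Lagrangian [14] is

$$
\begin{aligned}
&P-G_3\Box\phi+G_4R+G_{4X}\left[(\Box\phi)^2-\phi_{;\alpha\beta}\phi^{;\alpha\beta}\right]+G_5G_{\alpha\beta}\phi^{;\alpha\beta}\\
&\quad-\tfrac16G_{5X}\left[(\Box\phi)^3-3\Box\phi\,\phi_{;\alpha\beta}\phi^{;\alpha\beta}+2\phi_{;\alpha\beta}\phi^{;\beta\lambda}\phi_{;\lambda}{}^{;\alpha}\right].
\end{aligned}
$$

For the metric $-N^2dt^2+a^2d\mathbf x^2$ the action reduces, up to a boundary term, to $\int Na^3\ell\,dt$. With $v=\dot\phi/N$, $H=\dot a/(Na)$ and $F=\int_0^vG_3(\phi,x^2/2)\,dx$,

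$$
\begin{aligned}
\ell(\phi,v,H)={}&P-vF_\phi+3H\left(vG_3-F-2vG_{4\phi}\right)\\
&-3H^2\left(2G_4-2v^2G_{4X}+v^2G_{5\phi}\right)+H^3v^3G_{5X}.
\end{aligned}\tag{2.1}
$$

This is invariant under time reversal, $(v,H)\to(-v,-H)$. The potential is $V(\phi)=-P(\phi,0)$. Varying $N$ and then setting $N=1$ gives the Friedmann equation

$$
E\equiv v\ell_v+H\ell_H-\ell=0,\tag{2.2}
$$

which agrees with that of [13]. Define

$$
\mathcal G_T=-\tfrac16\ell_{HH},\qquad \Theta=-\tfrac16E_H,\qquad D=\tfrac16\left(\ell_{vH}^2-\ell_{vv}\ell_{HH}\right).\tag{2.3}
$$

It is shown in [13] that tensor perturbations have kinetic and gradient coefficients $\mathcal G_T$ and $\mathcal F_T=2G_4-2X(\ddot\phi G_{5X}+G_{5\phi})$. For the curvature perturbation the coefficients are

$$
\mathcal G_S=\frac{\mathcal G_T^2}{2\Theta^2}(vE_v+HE_H)+3\mathcal G_T,\qquad
\mathcal F_S=\frac1a\frac{d}{dt}\left(\frac{a\mathcal G_T^2}{\Theta}\right)-\mathcal F_T.\tag{2.4}
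$$

Substituting $E_v=v\ell_{vv}+H\ell_{vH}$ and $E_H=v\ell_{vH}+H\ell_{HH}$ gives

$$
v^2\mathcal G_TD=2\Theta^2\mathcal G_S ,\tag{2.5}
$$

a special case of which appears in [9]. A state $(\phi,v,H)$ will be called *ghost-free* if $\mathcal G_T>0$ and $D>0$. By (2.5) this is the usual condition when $v\Theta\ne0$, and it remains meaningful when $v\Theta=0$.

The gradient condition can also be put in a regular form. Let

$$
u=\frac{\Theta}{\mathcal G_T^2},\qquad \Delta=Hu-\dot u .\tag{2.6}
$$

Equations (2.4) and (2.5) give

$$
\Delta=u^2(\mathcal F_S+\mathcal F_T),\qquad
c_s^2=\frac{\mathcal F_S}{\mathcal G_S}=\frac{2(\mathcal G_T^4\Delta-\Theta^2\mathcal F_T)}{v^2\mathcal G_TD}.
$$

A ghost-free state will be called *stable* if $\Delta>0$ or $v=H=0$. This is weaker than the usual requirement:

- For $\Theta\neq0$ it follows from $\mathcal F_T>0$ and $\mathcal F_S\ge0$.
- For $\Theta=0$ and $v\ne0$ it follows from $c_s^2>0$.
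- For $\Theta=v=0$ it is automatic, since $\Theta=\mathcal G_TH$ when $v=0$.

## 3 The Effective Phase Space of a Stable Horndeski Theory

### 3.1 The Constraint Surface

In this section the branches of (2.2) are assembled into one smooth surface. With $p=\ell_v$ and $q=\ell_H$, the Euler–Lagrange equations are

$$
\dot\phi=v,\qquad \dot p=\ell_\phi-3Hp,\qquad \dot q=3vp-3E.\tag{3.1}
$$

The Jacobian of $(v,H)\mapsto(p,q)$ is $-6D$. Up to a constant it is the Jacobian inverted in [1], and it cannot vanish at a ghost-free state. So (3.1) defines a smooth vector field $Y$ on the ghost-free states, independent of $a$, and $\Delta$ is a smooth function of the state. Moreover

$$
dE=v\,dp+H\,dq-\ell_\phi\,d\phi,\qquad \dot E=-3HE.\tag{3.2}
$$

On $E=0$, therefore, $dE$ vanishes only where $v=H=V=V'=0$. These *Minkowski states* are equilibria. The remaining ghost-free solutions of $E=0$ form a smooth surface $\mathcal K$ tangent to $Y$, and forgetting $a$ is a vector field invariant map $\mathcal K\times\mathbb R_+\to\mathcal K$. The equilibria in $\mathcal K$ have $v=0$ and $H\neq0$, and will be called *de Sitter points*. At any equilibrium (2.2) and (3.1) give $V=6G_4H^2$ and $V'=12G_{4\phi}H^2$, so $\phi$ is a critical point of $V/G_4(\phi,0)^2$.

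Let $S$ be the interior of the set of stable states in $\mathcal K$, and let $S_\pm$ be its parts with $\pm\Theta>0$. Time reversal exchanges $S_+$ and $S_-$. From (2.6),

$$
\frac{d}{dt}\left(\frac ua\right)=-\frac{\Delta}{a}.\tag{3.3}
$$

This is the monotonicity of [11, 12], written so that it is regular at $\Theta=0$. At a point of $\mathcal K$ with $v=H=0$ one has $\dot p=-V'\ne0$, so such points are isolated in time. Hence $u/a$ decreases strictly along every trajectory in $S$.

Finally, projection to the $\phi$–$\dot\phi$ plane is a local diffeomorphism exactly where $E_H\neq0$. As a polynomial in $H$, $E$ is at most cubic, so it has at most two roots with $E_H<0$. If $G_{5X}\equiv0$ it is at most quadratic and has at most one.

**Result 1.** *The surface $\mathcal K$ is an effective phase space, with $(\phi,\dot\phi)$ as local coordinates exactly where $\Theta\ne0$. A trajectory in $S$ meets $\Theta=0$ at most once, passing from $S_+$ to $S_-$. The projection of $S_+$ to the plane is at most two-to-one, and is one-to-one if $G_{5X}\equiv0$.*

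### 3.2 The Contracting Area Form

In the local coordinates $(\phi,p,q)$, equation (3.2) shows that

$$
Y=E_p\,\partial_\phi-(E_\phi+3pE_q)\,\partial_p+3(pE_p-E)\,\partial_q .
$$

Its divergence is $-6E_q=-6H$. Define an area form $\omega$ on $\mathcal K$ by $dE\wedge\omega=d\phi\wedge dp\wedge dq$. It is smooth and nowhere zero, including on $\Theta=0$. On $\mathcal K$ one has $\mathcal L_YdE=-3H\,dE$, so

$$
\mathcal L_Y\omega=-3H\omega,\qquad\text{and}\qquad \omega=\frac D\Theta\,d\phi\wedge d\dot\phi\quad\text{for }\Theta\neq0.\tag{3.4}
$$

This is Liouville's theorem in reduced form, as in [5, 6]. It gives contraction only while $H>0$, whereas a stable Horndeski universe can have $H<0$ in $S_+$. Consider instead

$$
\sigma=u^3\omega=\frac{\Theta^2D}{\mathcal G_T^6}\,d\phi\wedge d\dot\phi .\tag{3.5}
$$

Equations (2.6) and (3.4) give, everywhere on $S_+$,

$$
\boxed{\;\mathcal L_Y\sigma=-\frac{3\Delta}{u}\,\sigma=-3u\,(\mathcal F_S+\mathcal F_T)\,\sigma,\qquad \frac{\Delta}{u}>0.\;}\tag{3.6}
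$$

The flow in $S_+$ therefore strictly reduces the $\sigma$-area of every set of finite positive area. In particular, no such set is invariant.

### 3.3 The Absence of Cycles

A *stable sheet* will mean an open set $R$ in the $\phi$–$\dot\phi$ plane, together with a continuous root $H(\phi,\dot\phi)$ whose states all lie in $S_+$ or are ghost-free Minkowski states. The flow on $R$ is continuous, and smooth away from equilibria. The Minkowski states lie on a line and so have zero area. By (3.5) compact subsets of $R$ have finite $\sigma$-area. Thus (3.6) forbids any non-empty invariant open set with compact closure in $R$.

Suppose $R$ has $k$ holes, meaning bounded components of its complement. Any $k+1$ periodic orbits cut out $k+1$ disjoint bounded regions, and one of these contains no hole. That region is a forbidden set. If $k=0$, the interior of a simple closed curve made of trajectories and equilibria is forbidden in the same way.

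Now let $k=0$, and let $L$ be the limit set of a half-trajectory with compact closure in $R$. Suppose $L$ contains a point $y$ that is not an equilibrium. By the usual Poincaré–Bendixson lemma [15], a short transversal $J$ through $y$ meets $L$ only at $y$. The trajectory crosses $J$ infinitely often, always in one direction.

If the ends of $J$ could be joined by a polygonal path avoiding $L$, the trajectory would eventually cross the resulting loop only on $J$. The winding number of the loop about the moving point would then be unbounded, which is impossible. So the complement of $L$ is disconnected and has a bounded component. This component is invariant, and has compact closure in $R$ because $R$ has no holes. It is a forbidden set, so $y$ cannot exist. Since limit sets are connected, the following has been shown.

**Result 2.** *A stable sheet with $k$ holes contains at most $k$ periodic orbits. A stable sheet without holes contains no periodic orbit and no homoclinic or heteroclinic cycle. In it, every half-trajectory confined to a compact set has a limit set made of de Sitter or Minkowski equilibria, and converges to one of them if the critical points of $V/G_4(\phi,0)^2$ are isolated.*

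## 4 Conserved Measures

### 4.1 Existence

By (3.4), the measure $\rho|\omega|$ is conserved exactly when, for each $t$ and almost every $x$,

$$
\rho(\Phi_tx)=\rho(x)\left(\frac{a(t)}{a(0)}\right)^3.\tag{4.1}
$$

A conserved measure is thus a measurable choice of normalisation of $a$ on almost every trajectory, with $\rho=a^3$ (compare [7]). The obstacle to such a choice is recurrence, which (3.6) removes by a version of Poincaré's argument.

Let $B$ be open with compact closure in $S_+$. The claim is that almost no trajectory visits $B$ at arbitrarily negative times. Choose a similar set $B'$ and $\delta>0$ with $\Phi_tB\subset B'$ for $|t|\le\delta$. Let $Z$ be the set of $x\in B'$ such that $\Phi_{-k\delta}x\in B'$ for infinitely many integers $k\ge1$.

The map $T$ that sends $x$ to the first of these points is an injection of $Z$ into itself. By Result 1 the past of a point of $S_+$ stays in $S_+$, so (3.6) applies on each set where the return time is constant. If $\sigma(Z)>0$ this gives

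$$
\sigma(Z)\ge\sigma(TZ)>\sigma(Z),
$$

which is impossible as $\sigma(Z)$ is finite. Every trajectory in the claim passes through $Z$. Their union therefore lies in $\bigcup_{k\in\mathbb Z}\Phi_{k\delta}Z$, which has zero area.

Now cover $S_+$ by such sets $B_1,B_2,\dots$. For a trajectory that meets $S_+$, let $j$ be the least index for which it meets $B_j$, and let $t_0$ be the infimum of the times spent in $B_j$. If the trajectory begins at a finite time, it leaves every compact set there, so $t_0$ is interior to its interval of existence. Otherwise $t_0$ is finite for almost every trajectory, by the claim.

Set $a(t_0)=1$. This choice depends only on the trajectory. It is measurable, because the set of points whose trajectory meets $B_j$ is open and $t_0$ is upper semicontinuous on it. By Result 1 all other trajectories lie wholly in $S_-$, and they are normalised by time reversal.

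**Result 3.** *Every Horndeski theory has a conserved measure on the whole of $S$. In the coordinates $(\phi,\dot\phi)$ the conserved measures are exactly*

$$
a^3\,\frac{D}{|\Theta|}\,d\phi\,d\dot\phi ,\tag{4.2}
$$

*with $a$ normalised measurably on each trajectory. Any two differ by a positive factor that is invariant under the flow.*

### 4.2 Regularity

In this section it is determined where the density can be smooth. Let $Q\subset S_+$ be compact, and let $\gamma>0$ be the minimum of $\Delta/u$ on $Q$. By (3.3), $a/u$ grows at least as fast as $e^{\gamma t}$ while a trajectory stays in $Q$. If $Q$ contains a complete trajectory, (4.1) shows that no conserved density can be continuous and positive on $Q$.

Suppose instead that $Q$ contains no complete trajectory. A density is obtained by solving $Yb=H$ near $Q$ and setting $\rho=e^{3b}$. The construction is that of Duistermaat and Hörmander [16].

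Every $y\in Q$ leaves $Q$ in forward time, since otherwise its limit set would contain a complete trajectory. So $y$ has a flow box with coordinates $(t,z)$, in which $Y=\partial_t$ and whose far end lies outside $Q$. For a smooth $h$ supported near $y$, put

$$
b_h=\chi(t)\int^t h\,dt',
$$

where the integral starts at the near end and $\chi$ falls from $1$ to $0$ within the far end. Then $b_h$ is smooth, has compact support in the box, and satisfies $Yb_h=h$ near $Q$. A finite partition of unity writes $H$ near $Q$ as a sum of such functions $h$, and $b=\sum b_h$ is the required solution.

The singularities can also be located. Let $W$ be open, with smooth boundary and compact closure in $S_+$. For $x\in W$ let $\tau(x)$ be the time since its trajectory last entered $W$, and let $A$ be the set where $\tau=\infty$. Since $\Phi_{-1}A\subset A$, equation (3.6) gives $\sigma(A)=0$.

Points whose entry was tangential are critical values of the map $(y,t)\mapsto\Phi_ty$, with $y\in\partial W$. They have zero area by Sard's theorem. The remaining points form an open set $W_0$, on which the entry point $y$ and the time $\tau$ are smooth coordinates. Equation (4.1) then determines $\rho$ from arbitrary values at the entry points. With $\gamma$ and the extrema of $u$ taken over $\overline W$,

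$$
\rho(x)\ge\rho(y)\left(\frac{\min u}{\max u}\right)^3e^{3\gamma\tau(x)}.
$$

As $\tau$ is lower semicontinuous, it tends to infinity on approach to $A$.

**Result 4.** *(i) A smooth positive conserved density exists near a compact set $Q\subset S_+$ if and only if $Q$ contains no complete trajectory. If $Q$ lies in a stable sheet without holes, this holds, by Result 2, if and only if $Q$ contains no de Sitter point.*

*(ii) Every smooth positive function on the inflowing part of $\partial W$ extends uniquely to a smooth conserved density on the open set $W_0$, which has full area in $W$. If the function is bounded away from zero, the density diverges on approach to the null set $A$.*

Part (ii) is a general form of the observation in [2] that attractors are places where the measure diverges.

### 4.3 Uniqueness near a Massive Vacuum

Conservation alone does not single out a measure, so uniqueness needs an extra condition. Consider a ghost-free Minkowski state at $\phi=0$ with $V''(0)>0$. Its *basin* is the set of states in $\mathcal K$ that tend to it with $\Theta>0$ at late times. No gradient condition is needed in this section.

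Let $g,d,b$ be the values of $\mathcal G_T$, $D$ and $-\ell_{vH}/6$ at the vacuum. Put $m^2=gV''(0)/d$ and $r=-q/6$. Since $\ell$ is even in $(v,H)$, expansion in the coordinates $(\phi,v,r)$ gives

$$
H=\frac{r-bv}{g}+O_2,\qquad p=\frac{d\,v-6br}{g}+O_2,\qquad \Theta=r+O_2,
$$

$$
gE=\tfrac d2\,(v^2+m^2\phi^2)-3r^2+O_3,\qquad \dot v=-m^2\phi+O_2,
$$

where $O_k$ denotes terms of order $k$. Write $m\phi=s\sin\theta$ and $v=s\cos\theta$. The implicit function theorem, applied to $E/r^2$, shows that $(r,\theta)$ are coordinates on the half-cone $r>0$, with $s=r\sqrt{6/d}+O(r^2)$.

Let $\lambda=b\sqrt{6/d}$. Using $\dot r=-vp/2$ from (3.1), one finds, uniformly in $\theta$,

$$
\dot\theta=m+O(r),\qquad
\dot r=-\frac{3r^2}{g}(\cos^2\theta-\lambda\cos\theta)+O(r^3),\qquad
H=\frac rg(1-\lambda\cos\theta)+O(r^2).
$$

The oscillating terms are removed by defining

$$
z=\frac1r-\frac{3}{4gm}(\sin2\theta-4\lambda\sin\theta),\qquad
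w=\ln(a^3r^2)+\frac{3r}{2gm}(\sin2\theta-2\lambda\sin\theta).
$$

Differentiation gives

$$
\dot z=\frac{3}{2g}+O(r),\qquad \dot w=O(r^2).
$$

For large $z_0$ the curve $z=z_0$ is therefore a circle that every trajectory in the basin crosses exactly once. This circle is the space of trajectories. Inside it, $\int_t^\infty r^2dt'=O(r(t))$, so $w$ converges as $t\to\infty$, uniformly in the initial state.

Normalise $a$ so that $w\to0$. Then $\rho_*=a^3$ is a continuous conserved density on the basin, equal to $r^{-2}(1+O(r))$ near the vacuum. By (4.2) its density in the $\phi$–$\dot\phi$ plane is

$$
f_*\propto(m^2\phi^2+\dot\phi^2)^{-3/2}\,(1+O(r)).\tag{4.3}
$$

Call a density $f$ *isotropic at late times* if the ratio of its supremum to its infimum on the ellipse $s=\text{constant}$ tends to $1$ as $s\to0$. By (4.3), $f_*$ has this property. For any other continuous conserved density, $f/f_*$ is constant on trajectories, so it takes all of its values on every small ellipse. Isotropy therefore forces it to be constant.

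**Result 5.** *On the basin of a ghost-free massive vacuum, the continuous positive conserved densities correspond one-to-one to the continuous positive functions on a circle. Up to normalisation exactly one, $f_*$, is isotropic at late times. Its flux through the circle is finite, so it defines a probability distribution on trajectories.*

By (4.1), $\rho_*$ is smaller by a factor $e^{-3N_e}$ at a state $N_e$ e-folds earlier on the same trajectory. This is the weighting that Gibbons and Turok [17] obtained for a canonical field from an adiabatic invariant.

### 4.4 Several Fields and Other Theories

Let $\ell(\phi^I,v^I,H)$ be any reduced Lagrangian for $n$ fields, with invertible Hessian in $(v^I,H)$. Equations (3.1) and (3.2) hold with sums over $I$, and the divergence of $Y$ becomes $-3(n+1)H$. The effective phase space has dimension $2n$, and $\mathcal L_Y\omega=-3nH\omega$.

On any open set where a smooth function $u>0$ satisfies $\dot u<Hu$, the volume form $u^{3n}\omega$ contracts strictly. The proofs of Results 3 and 4 then apply with $\rho=a^{3n}$, apart from the statements specific to the plane. There are two useful choices of $u$.

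For generalised multi-Galileons, Akama and Kobayashi [18] showed that positivity of the tensor and scalar gradient terms implies $d(a\mathcal G_T^2/\Theta)/dt>0$. So $u=\Theta/\mathcal G_T^2$ serves again.

Where $H>0$ one may take $u=1$, for any $\ell$. For one field this excludes a periodic orbit that bounds a disc of expanding states with invertible Hessian, as anticipated in [10].

## 5 Examples

The first example shows why the branches should be labelled by $\Theta$. The other two show that the hypotheses of Result 2 are needed.

### 5.1 Conformally-Coupled Scalar Fields

Take $P=X-V$, $G_4=\Omega(\phi)/2>0$ and $G_3=G_5=0$. Then

$$
\mathcal G_T=\Omega,\qquad D=\Omega+\tfrac32\Omega'^2,\qquad \Theta=\Omega H+\tfrac12\Omega'v .
$$

The constraint and (3.1) give

$$
3\Theta^2=\Omega V+\tfrac12Dv^2,\qquad \Delta=\Omega^{-3}\left(\Theta^2+\tfrac12Dv^2\right),
$$

$$
D(\ddot\phi+3H\dot\phi)+\tfrac12D'\dot\phi^2+\Omega V'-2\Omega'V=0 .
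$$

Every state is stable, so the results above hold for any potential and any positive coupling.

Choosing the expanding solution does not in general make the plane an effective phase space. Where $\Omega'v<0$ and $-Dv^2/(2\Omega)<V<-v^2/2$, both roots have $H>0$, and they give different values of $\ddot\phi$. Choosing $\Theta>0$ always works, by Result 1.

### 5.2 A Stable Cycle on a Cylinder

Take the kinetic braiding model [19] with $G_4=\frac12$, $G_5=0$ and $G_3=3\beta X$. Then

$$
\ell=P+3\beta Hv^3-3H^2,\qquad \Theta=H-\tfrac32\beta v^3 .\tag{5.1}
$$

For $P=-X-\Lambda$ with $\beta,\Lambda>0$ there is a solution with constant $v,H>0$, fixed by $9\beta Hv=1$ and $3H^2=\Lambda+v^2/2$. On it

$$
\Theta=\frac{\Lambda}{3H},\qquad D=1+\frac{v^2}{6H^2},\qquad \mathcal F_S=\frac{v^2}{2\Lambda},\qquad \mathcal G_T=\mathcal F_T=1 .
$$

If $\phi$ is an angle, this is a periodic orbit in $S_+$ that winds round the cylinder. Stability alone therefore does not exclude cycles. By Result 4, no smooth positive conserved density exists near this one.

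### 5.3 A Cycle in a Ghost-Free Plane

Absence of ghosts is not enough for Result 2. In (5.1), let $x=\phi/\epsilon$ and

$$
U=\delta+x^{2j}+6v^2+3v^4,
$$

with $\delta,\epsilon>0$ and $j$ a positive integer. Let $P$ be the polynomial, even in $v$, that solves $vP_v-P=3U^2-\frac{27}{4}\beta^2v^6$. Then $E=3(U^2-\Theta^2)$, so $H=U+\frac32\beta v^3$ is a root on the whole plane, with $\Theta=U>0$.

On this root $r=-q/6=U+\beta v^3$. Differentiating along the root at fixed $\phi$, equations (2.3) and (3.2) give

$$
\frac{D}{6\Theta}=\frac{r_v}{v}=12+3\beta v+12v^2\equiv\kappa(v),\qquad p_v=6H\kappa .
$$

The whole plane is thus ghost-free for $|\beta|<8$. With a prime denoting $d/d(t/\epsilon)$, the equation $\dot r=-vp/2$ becomes

$$
x'=v,\qquad \kappa v'=-2jx^{2j-1}-\tfrac12\epsilon\,p(x,v),
$$

where $p(x,v)$ does not depend on $\epsilon$. At $\epsilon=0$ the orbits are the closed curves $r=c$. For small $\epsilon$, one revolution changes $r$ by

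$$
-\frac\epsilon2\oint p\,dx+O(\epsilon^2)=-3\epsilon I(c)+O(\epsilon^2),\qquad I(c)=\iint_{r<c}H\kappa\,dx\,dv .
$$

Since $H>0$ near the origin, $I(c)>0$ for $c$ just above $\delta$.

To find a level with $I<0$, first set $\beta=8$ and $\delta=0$. The polynomial $6v^2+8v^3+3v^4$ takes the same value $c_0$ at $v=3/5$ and at $v=-9/5$. By dominated convergence, as $j\to\infty$,

$$
I(c_0)\to72\int_{-9/5}^{3/5}v^2(2+4v+v^2)(1+v)^2\,dv
=72\left[\tfrac23v^3+2v^4+\tfrac{11}5v^5+v^6+\tfrac17v^7\right]_{-9/5}^{3/5}.
$$

The bracket is less than $0.63$ at the upper limit and greater than $0.80$ at the lower, so the limit is negative. By continuity $I(c_0)<0$ for some finite $j$, some $\delta>0$ and some $\beta<8$.

For small $\epsilon$ the return map then decreases $r$ at one level and increases it at another, so it has a fixed point between them. This theory has a periodic orbit although the entire plane is ghost-free with $\Theta>0$. The gradient condition in Result 2 cannot be dropped.

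## 6 Conclusion

It has been shown that the conditions which keep Horndeski perturbations stable also control the homogeneous phase space. Absence of ghosts makes that space a smooth surface, away from Minkowski states. Absence of gradient instabilities allows at most one change of branch and makes the area form (3.5) contract. This excludes cycles from stable sheets without holes and gives a conserved measure for every theory, answering the question left in [1]. The measures have been classified, and the obstruction to a smooth density has been identified exactly.

Some limits should be noted. The global density of Result 3 is only measurable, and Result 4 shows that it cannot in general be continuous and positive everywhere. Late-time isotropy selects a unique measure, but it is an additional assumption that the classical dynamics does not supply. Spatial curvature and anisotropy have not been treated.

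## References

[1] D. C. Edwards, "The effective two-dimensional phase space of cosmological scalar fields," arXiv:1605.05995.

[2] G. N. Remmen and S. M. Carroll, "Attractor solutions in scalar-field cosmology," Phys. Rev. D 88, 083518 (2013).

[3] G. N. Remmen and S. M. Carroll, "How many e-folds should we expect from high-scale inflation?," Phys. Rev. D 90, 063517 (2014).

[4] "The effective phase space and e-folding of the Starobinsky and extended Starobinsky model of inflation," arXiv:2501.04334.

[5] D. Sloan, "Dynamical similarity," arXiv:1803.04472.

[6] A. Bravetti, C. Jackman and D. Sloan, "Scaling symmetries, contact reduction and Poincaré's dream," arXiv:2206.09911.

[7] A. Corichi and D. Sloan, "Inflationary attractors and their measures," arXiv:1310.6399.

[8] D. A. Dobre, A. V. Frolov, J. T. Gálvez Ghersi, S. Ramazanov and A. Vikman, "Unbraiding the bounce: superluminality around the corner," arXiv:1712.10272.

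[9] Y. A. Ageeva and A. K. Sharofeev, "Attractors and initial-condition sensitivity in Horndeski cosmologies," arXiv:2610.36036.

[10] D. A. Easson and A. Vikman, "The phantom of the new oscillatory cosmological phase," arXiv:1607.00996.

[11] M. Libanov, S. Mironov and V. Rubakov, "Generalized Galileons: instabilities of bouncing and Genesis cosmologies and modified Genesis," JCAP 08 (2016) 037.

[12] T. Kobayashi, "Generic instabilities of nonsingular cosmologies in Horndeski theory: a no-go theorem," Phys. Rev. D 94, 043511 (2016).

[13] T. Kobayashi, M. Yamaguchi and J. Yokoyama, "Generalized G-inflation," Prog. Theor. Phys. 126, 511 (2011).

[14] G. W. Horndeski, "Second-order scalar-tensor field equations in a four-dimensional space," Int. J. Theor. Phys. 10, 363 (1974).

[15] P. Hartman, *Ordinary Differential Equations*, Wiley (1964), chapter VII.

[16] J. J. Duistermaat and L. Hörmander, "Fourier integral operators II," Acta Math. 128, 183 (1972), section 6.4.

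[17] G. W. Gibbons and N. Turok, "The measure problem in cosmology," Phys. Rev. D 77, 063516 (2008).

[18] S. Akama and T. Kobayashi, "Generalized multi-Galileons, covariantized new terms, and the no-go theorem for non-singular cosmologies," arXiv:1701.02926.

[19] C. Deffayet, O. Pujolàs, I. Sawicki and A. Vikman, "Imperfect dark energy from kinetic gravity braiding," JCAP 10 (2010) 026.
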